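\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zcl}{Z_{\mathrm{cl}}}
\newcommand{\gym}{g_{\mathrm{YM}}}

\title{Non-Supersymmetric AdS/dCFT Beyond One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We test AdS/dCFT at arbitrarily high loop order for the non-supersymmetric D3-D7 systems with probe geometries $AdS_4\times S^2\times S^2$ and $AdS_4\times S^4$, where tests have so far reached one loop. We first obtain the supergravity one-point function of $\tr Z^L$ in closed form, to all orders in the double-scaling parameter and on both sides of the defect. On the side without vacuum expectation values, the planar field-theory result starts at $L$ loops. We calculate this term at large flux for every even $L\geq4$ and find exact agreement with supergravity. For $L=2$, the calculation accounts for a previously unexplained divergence of the supergravity result. On the side with vacuum expectation values, we show that the known one-loop agreement does not extend to two loops. It fails for all but at most two even values of $L$ in the $S^4$ case, and for infinitely many in the $S^2\times S^2$ case with unequal fluxes.
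\end{abstract}

\tableofcontents

\section{Introduction and Summary}
\label{sec:intro}

Defects in $\mathcal N=4$ supersymmetric Yang-Mills (SYM) theory offer a rare opportunity to compare Feynman diagrams directly with supergravity. When the dual probe brane carries a large flux $k$, its observables can be expanded in $\lambda/k^2$ even at large 't~Hooft coupling $\lambda$, and the coefficients can be set against those of the loop expansion~\cite{NTY,NY}. For the supersymmetric D3-D5 system, this comparison was carried out for one-point functions at one loop in~\cite{D5loop}. It was extended to higher orders by an integrability-based conjecture~\cite{D5asym} and then by localization~\cite{KW}.

Localization is not available for the two D3-D7 systems, which break all supersymmetry. Here, the probe wraps either $S^2\times S^2$ with fluxes $k_1,k_2$~\cite{BJLL} or $S^4$ with an instanton bundle~\cite{MW}. The one-point functions of chiral primaries were matched at tree level by Kristjansen, Semenoff and Young~\cite{KSY}. They were matched at one loop by Gimenez Grau, Kristjansen, Volk and Wilhelm, first for $S^2\times S^2$~\cite{GKVW1} and then for $S^4$~\cite{GKVW2}. Wilson lines have been matched to the same order~\cite{Wilson}. We know of no test beyond one loop; see~\cite{Lin} for a recent account of these systems.

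In both field theories, the gauge group is $U(N-d)$ for $x_3<0$. For $x_3>0$, it is $U(N)$, broken by the vacuum expectation values (vevs) $\phi_i^{\mathrm{cl}}=x_3^{-1}\tau_i\oplus 0_{N-d}$ with
\begin{equation}
\begin{aligned}
S^2\times S^2:&\quad \tau_i=-t_i^{k_1}\otimes 1_{k_2},\quad \tau_{i+3}=-1_{k_1}\otimes t_i^{k_2},&\quad d&=k_1k_2,\\
S^4:&\quad \tau_i=\tfrac{1}{\sqrt2}G_{i6}\quad(i\leq5),\quad \tau_6=0,& d&=\tfrac16(n+1)(n+2)(n+3).
\end{aligned}
\end{equation}
The $t_i^{k_a}$ generate the $k_a$-dimensional irreducible representation of $\mathfrak{su}(2)$, and the $G_{ij}$ generate the representation $(\frac n2,\frac n2,\frac n2)$ of $\mathfrak{so}(6)$. To treat the two cases together, we define
\begin{equation}
\begin{aligned}
S^2\times S^2:&\quad Z=\phi_3+i\phi_6,&\quad k^2&=k_1^2+k_2^2,&\quad \vartheta&=k_1^2k_2^2/k^4,\\
S^4:&\quad Z=\phi_5+i\phi_6,& k^2&=n^2/2,& \vartheta&=1/4,
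\end{aligned}
\end{equation}
and write the double-scaling parameter as
\begin{equation}
\eps=\frac{\lambda}{\pi^2k^2}.
\end{equation}
We take the planar limit first and then $k\to\infty$ at fixed $k_1/k_2$. The symbol $\simeq$ denotes equality at leading order in the second limit. The length $L$ is even throughout. At tree level, $\langle\tr Z^L\rangle\simeq C_L/x_3^L$ for $x_3>0$, with $C_L$ given in~\eqref{eq:CL}.

Our first result is a test at $L$ loops. For $x_3<0$, the planar one-point function of $\tr Z^L$ vanishes below this order, and for every even $L\geq 4$ we find
\begin{equation}
\label{eq:main}
\langle\tr Z^L\rangle_{L\text{-loop}}\simeq\frac{C_L}{|x_3|^L}\left(\frac{\eps}{4}\right)^{L}
\left[\frac{L+1}{L-1}-\frac{4\vartheta\,L(L+1)}{(L-2)(L-3)}\right].
\end{equation}
This equals the leading term of the supergravity prediction, which we derive to all orders in $\eps$. The term proportional to $\vartheta$ has no counterpart in the D3-D5 system. On this side of the defect, reference~\cite{KSY} had found that the supergravity result is strongly suppressed, in line with the vanishing tree-level value.

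Our second result decides whether the agreement found in~\cite{GKVW1,GKVW2} for $x_3>0$ continues at two loops. It does not. For $S^4$, the two-loop term can approach the $\eps^2$ term of supergravity for at most two even values of $L\geq4$. For $S^2\times S^2$ with any fixed ratio $k_1/k_2\neq1$, it fails to do so for infinitely many even $L$. We establish this from the exact dependence of the two-loop diagrams on $L$, without evaluating all of them. Both results involve the same term of the supergravity formula: it produces the second term of~\eqref{eq:main} on one side of the defect and the discrepancy on the other.

We work with the field theory as it is used in~\cite{GKVW1,GKVW2}. That is, we use the bulk action expanded around the vevs, with ordinary propagators for the $U(N-d)$ fields. Possible additional fields on the defect are discussed in Section~\ref{sec:planar}.

The rest of the paper is organized in the following way. Section~\ref{sec:sugra} contains the supergravity calculation. In Section~\ref{sec:planar}, we classify the planar diagrams. We derive~\eqref{eq:main} in Section~\ref{sec:left} and the two-loop discrepancy in Section~\ref{sec:right}. Section~\ref{sec:outlook} lists open problems, and Appendix~\ref{app:traces} collects the required properties of color traces.

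\section{Supergravity prediction}
\label{sec:sugra}

In this section, we evaluate the Witten diagram of~\cite{KSY} without expanding in $\eps$. We recall the embedding in Section~\ref{sec:embedding} and calculate the one-point function in Section~\ref{sec:witten}.

\subsection{Embedding of the probe}
\label{sec:embedding}

We set the radius of $AdS_5\times S^5$ to one and slice $AdS_5$ by $AdS_4$,
\begin{equation}
\diff s^2=\diff\rho^2+\cosh^2\!\rho\;\frac{\diff\eta^2+\diff y_0^2+\diff y_1^2+\diff y_2^2}{\eta^2}.
\end{equation}
The Poincar\'e coordinates are $y_3=\eta\tanh\rho$ and $z=\eta/\cosh\rho$, so the two sides of the defect lie at $\rho\to\pm\infty$. For a probe at constant $\rho$, the Dirac-Born-Infeld and Wess-Zumino terms of~\cite{BJLL,MW,KSY} reduce to
\begin{equation}
\label{eq:probe}
S\propto d\left[T\cosh^4\!\rho-4\int^\rho\!\diff\rho'\cosh^4\!\rho'\right],\qquad T=\sqrt{(1+a_1)(1+a_2)}.
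\end{equation}
For two spheres of radii $\sin\psi$ and $\cos\psi$,
\begin{equation}
a_1=\frac{\lambda\sin^4\psi}{\pi^2k_1^2},\qquad a_2=\frac{\lambda\cos^4\psi}{\pi^2k_2^2}.
\end{equation}
For $S^4$, we use the non-abelian action of~\cite{MW}, as do~\cite{KSY,GKVW2}. At large $n$, it gives $T=1+\lambda/(\pi^2n^2)$, where the first term comes from the instanton number and the second from the volume of $S^4$. Hence, $a_1=a_2=\eps/2$. In both cases, $a_1$ and $a_2$ scale with the fourth power of the radius of $S^5$.

The equation of motion for $\rho$ is
\begin{equation}
t\equiv\tanh\rho=\frac1T,\qquad\text{i.e.}\qquad e^{2\rho}=\frac{T+1}{T-1}.
\end{equation}
For $S^2\times S^2$, we also need $\partial_\psi T=0$, which reads
\begin{equation}
\sin^2\psi+\frac{\eps}{4}\sin^22\psi\,\cos2\psi=\sin^2\psi_0,\qquad \psi_0=\arctan\frac{k_1}{k_2}.
\end{equation}
We take the solution that tends to $\psi_0$ for $\eps\to0$. In both cases,
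\begin{equation}
\label{eq:smalleps}
T=1+\tfrac12\eps+\mathcal O(\eps^2),\qquad a_1a_2=\vartheta\eps^2+\mathcal O(\eps^3).
\end{equation}

\subsection{One-point functions to all orders}
\label{sec:witten}

The operator $\tr Z^L$ sources a scalar mode $s$, which perturbs the metric by~\cite{LMRS,KSY}
\begin{equation}
h^{AdS}_{\mu\nu}=-\frac{2L(L-1)}{L+1}\,g_{\mu\nu}s+\frac{4}{L+1}\nabla_\mu\nabla_\nu s,\qquad
h^{S}_{\alpha\beta}=2L\,g_{\alpha\beta}s .
\end{equation}
The accompanying perturbation of the four-form adds $-4\cosh^4\!\rho\,\partial_\rho s$ to the bracket in~\eqref{eq:probe}, cf.\ equations (42)--(48) of~\cite{KSY}. The mode is the product of a spherical harmonic and the bulk-to-boundary propagator $z^L/(z^2+|x-y|^2)^L$. Averaging the harmonic over the wrapped cycle gives a factor proportional to $C_L(\psi)/d$. Here, $C_L(\psi)$ is~\eqref{eq:CL} with $\psi_0$ replaced by $\psi$ at fixed $d$ and $k$; for $S^4$, it is just $C_L$.

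From now on, $s(\rho)$ denotes the integral of the propagator over the unit $AdS_4$ slice. For $L>3$, this integral converges and the $AdS_4$ Laplacian integrates to zero. The wave equation therefore becomes
\begin{equation}
s''+4t\,s'=L(L-4)\,s .
\end{equation}
For $x_3>0$, the integral decays as $e^{L\rho}$ for $\rho\to-\infty$, which selects
\begin{equation}
\label{eq:smode}
s(\rho)\propto\frac{1}{|x_3|^L}\,\frac{e^{(L-2)\rho}\,(L-2-t)}{\cosh^2\!\rho}.
\end{equation}
For $x_3<0$, we have $s(-\rho)$ instead, with the same normalization.

Along the slice, the trace of $\nabla_\mu\nabla_\nu s$ is $4t\,s'$ up to the $AdS_4$ Laplacian. The perturbation of the sphere gives $\delta a_i=4Ls\,a_i$, so that $\delta\log T=2Lws$ with
\begin{equation}
w=\frac{a_1}{1+a_1}+\frac{a_2}{1+a_2}=1-t^2+a_1a_2t^2 .
\end{equation}
The variation of the bracket in~\eqref{eq:probe} is thus
\begin{equation}
\cosh^4\!\rho\left[\frac1t\left(-\frac{4L(L-1)}{L+1}s+\frac{8t}{L+1}s'+2Lws\right)-4s'\right]=-\frac{2}{(L+1)\,t}\,B,
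\end{equation}
where
\begin{equation}
B=\cosh^4\!\rho\,\Big\{2(L-1)\,t\,s'+L\big[L-3+(L+1)(1-a_1a_2)t^2\big]s\Big\}.
\end{equation}
Inserting~\eqref{eq:smode} and using $e^{\rho}=(1+t)\cosh\rho$, we obtain
\begin{equation}
B\propto\frac{e^{L\rho}}{|x_3|^L}\left[(L-2)(L-3)(L-t)-L(L+1)(L-2-t)\frac{a_1a_2t^2}{(1+t)^2}\right].
\end{equation}
For $x_3<0$, one replaces $(\rho,t)\to(-\rho,-t)$ in $B$ only.

The remaining constant of proportionality depends neither on the fluxes nor on the sign of $x_3$. It is fixed by the result of~\cite{KSY} that the supergravity one-point function for $x_3>0$ tends to $C_L/x_3^L$ as $\eps\to0$. For $\pm x_3>0$, we arrive at
\begin{equation}
\label{eq:sugra}
\begin{split}
\langle\tr Z^L\rangle_{\mathrm{sugra}}={}&\frac{C_L(\psi)}{|x_3|^L}\left(\frac\eps4\,\frac{T\pm1}{T\mp1}\right)^{L/2}\\
&\times\left[\frac{LT\mp1}{L-1}-\frac{L(L+1)\big((L-2)T\mp1\big)}{(L-1)(L-2)(L-3)}\,\frac{a_1a_2}{(T\pm1)^2}\right].
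\end{split}
\end{equation}

For $x_3>0$, setting $a_1=\eps$ and $a_2=0$ gives the known D3-D5 ratio to the tree-level value~\cite{NY,D5asym}. Expanding the D3-D7 ratios to first order gives
\begin{equation}
\label{eq:oneloop}
\begin{aligned}
S^2\times S^2:&\quad 1+\frac\eps4\left[\frac{L(L+1)}{L-1}+2-2\vartheta(L+4)-\frac{L+2}{2}\sin4\psi_0\,\cot[(L+2)\psi_0]\right],\\
S^4:&\quad 1+\frac{\eps}{8}\,\frac{L(L+3)}{L-1}.
\end{aligned}
\end{equation}
These are the one-loop field-theory results of~\cite{GKVW1} and~\cite{GKVW2}.\footnote{In~\cite{GKVW1}, the polynomial $L^2+3L-2$ of the field-theory result appears as $L^3+3L-2$ in the introduction. Equation~\eqref{eq:oneloop} confirms the former.} For $x_3<0$, inserting~\eqref{eq:smalleps} shows that~\eqref{eq:sugra} starts at order $\eps^L$, with exactly the coefficient in~\eqref{eq:main}.

\section{Planar diagrams}
\label{sec:planar}

In this section, we determine which diagrams contribute to $\langle\tr Z^L\rangle$ for $N\to\infty$ at fixed $d$ and $\lambda=\gym^2N$. The discussion is exact in the fluxes.

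We use double-line notation. An index loop, or face, runs either over the first $d$ colors or over the remaining $N-d$. We speak of $d$-faces and $N$-faces, respectively. The vevs appear only as insertions along $d$-faces. By Euler's formula, a connected diagram of genus $g$ with $F$ faces, $F_N$ of which are $N$-faces, scales as $\gym^{2(F-1+2g)}N^{F_N}$. Diagrams without a $d$-face are those of $\mathcal N=4$ SYM theory without a defect, and they vanish by $SO(6)$ symmetry. The surviving diagrams are therefore planar, have exactly one $d$-face, and are of order $\lambda^{F_N}$.

The operator has $L$ corners, one between each pair of neighboring fields. Suppose that two corners belong to the same face. A closed curve through this face and the operator then divides the diagram into two parts that are not joined by any propagator. If the face is an $N$-face, one of the parts does not contain the $d$-face. This part is built from $SO(6)$-invariant Feynman rules and has only $Z$ legs, so it vanishes. We draw two conclusions.
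\begin{enumerate}
\item[(i)] Corners that do not lie on the $d$-face lie on distinct $N$-faces. In particular, a diagram whose $d$-face does not touch the operator is at least of order $\lambda^L$.
\item[(ii)] If the $d$-face touches the operator, the diagram factorizes at the corresponding corners into a trace of $d\times d$ matrices.
\end{enumerate}

A loop of fundamental fields on the defect, if such fields are added, would take the place of the $d$-face in this counting. By~(i), it could not contribute below order $\lambda^L$, and so it cannot affect Section~\ref{sec:right}. It does not contribute at any order if these fields couple only to the gauge field, because the diagram is then $SO(6)$ invariant.

\section{\texorpdfstring{$L$}{L}-loop one-point functions on the side without vevs}
\label{sec:left}

We now take $x_3<0$. All corners of the operator then lie on $N$-faces, and the one-point function vanishes below order $\lambda^L$. We reduce the $L$-loop term to a determinant in Section~\ref{sec:det} and evaluate it in Sections~\ref{sec:largek} and~\ref{sec:integral}. The case $L=2$ is treated in Section~\ref{sec:Ltwo}.

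\subsection{Reduction to a determinant}
\label{sec:det}

We write $Z=\xi\cdot\phi$, where $\xi\cdot\xi=0$. At order $\lambda^L$, every $N$-face touches the operator exactly once. Removing the operator merges these faces and leaves a connected graph with two faces. This graph is a single loop of fields from the off-diagonal $d\times(N-d)$ blocks, to which trees of $U(N-d)$ fields are attached.

All leaves of the trees are scalars with polarization $\xi$. A tree with at least one vertex contains a vertex at which all legs but one are leaves, and such a vertex is proportional to $\xi\cdot\xi=0$. Hence, all $L$ propagators from the operator end directly on the loop.

There are $L$ planar ways to contract the operator with the single-trace effective vertex generated by the loop. In each of them, a scalar $\phi_i(y)$ of the vertex is replaced by $\xi_ih(y)$, where
\begin{equation}
h(y)=\frac{\gym^2N}{2}\,\frac{1}{4\pi^2R^2}=\frac{\lambda}{8\pi^2R^2},\qquad R=|x-y| .
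\end{equation}
It follows that
\begin{equation}
\label{eq:reduction}
\langle\tr Z^L\rangle_{L\text{-loop}}=-L\,\Gamma\big|_{h^L},
\end{equation}
where $\Gamma|_{h^L}$ is the term of degree $L$ in $h$ of the Euclidean one-loop effective action of one column of off-diagonal fields. These fields live at $y_3>0$, in the background
\begin{equation}
X_\mu=-i\partial_\mu,\qquad X_i=\frac{\tau_i}{y_3}-\xi_i\,h(y)\,1_d .
\end{equation}

Since $h$ is harmonic for $y_3>0$, this background solves the equations of motion, and we may use the associated background Feynman gauge. With ten-dimensional indices $M=(\mu,i)$ and $[X_M,X_N]=iF_{MN}$, the bosons, ghosts and fermions give
\begin{equation}
\label{eq:det}
\Gamma=\Tr\log\big(X^2\delta_{MN}+2iF_{MN}\big)-2\Tr\log X^2-\frac12\Tr\log\Big(X^2+\frac i2\gamma^{MN}F_{MN}\Big).
\end{equation}
The last trace includes a sum over 16 spinor components. Squaring the Dirac operator loses no parity-odd term, because the reflection of $y_0$ about $x_0$ preserves the background and exchanges the two ten-dimensional chiralities.

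\subsection{The limit of large flux}
\label{sec:largek}

The expansion of~\eqref{eq:det} in $F$ starts at the fourth order. This is the well-known $F^4$ term~\cite{FT,IKKT}, whose relation to supergravity exchange between branes was developed in~\cite{Mal,KT,DT}, among others. We recall its derivation to fix the normalization.

If $F$ has commuting entries and skew eigenvalues $f_1,\dots,f_5$, the spin terms in~\eqref{eq:det} have eigenvalues $\pm2f_j$ for the vector and $\pm f_1\pm\dots\pm f_5$ for the spinor. With the weights in~\eqref{eq:det}, their zeroth, second and fourth powers sum to
\begin{equation}
\begin{gathered}
10-2-8=0,\qquad 8\sum_jf_j^2-8\sum_jf_j^2=0,\\
32\sum_jf_j^4-8\Big(\sum_jf_j^4+6\sum_{i<j}f_i^2f_j^2\Big)=24\,Q,\qquad Q=\tr_{10}F^4-\tfrac14\big(\tr_{10}F^2\big)^2 .
\end{gathered}
\end{equation}
The first and third powers sum to zero as well. Reordering Lorentz generators produces only shorter products. Therefore, the weighted trace of any product of at most three generators vanishes, and the terms with fewer than four field strengths cancel exactly, also for non-commuting entries.

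The remaining terms are UV finite and have a large-mass expansion. The local mass is $m=k/(2y_3)$, and $F$ is of order $m/y_3$. Since $R\geq y_3$, a derivative of the background costs at most a factor of order $1/y_3$, and so does a commutator with $X_i$. At a fixed order in $h$, each further field strength, derivative or commutator is thus suppressed by $1/(my_3)=2/k$, uniformly in $y$. The leading term has four field strengths, all of whose entries can be treated as commuting constants:
\begin{equation}
\label{eq:F4}
\Gamma\simeq-\frac{24}{4}\int\!\diff^4y\int\!\frac{\diff^4p}{(2\pi)^4}\,\tr\frac{Q}{(p^2+X_iX_i)^4}
=-\frac{1}{16\pi^2}\int\!\diff^4y\;\tr\frac{Q}{(X_iX_i)^2}.
\end{equation}

In this limit, we can replace $\tau_i\to\frac k2\omega_i$ and $-i[\tau_i,\tau_j]\to\frac k2b_{ij}$, where $\omega$ is a unit vector. The color trace becomes $d$ times an average, which we denote by a bar. As shown in Appendix~\ref{app:largek}, the $6\times6$ matrix $P=-b^2$ satisfies
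\begin{equation}
\label{eq:P}
P\omega=0,\qquad \tr_6P=2,\qquad\tr_6P^2=2-4\vartheta,
\end{equation}
and the functions $\zeta=\xi\cdot\omega$ and $\sigma=\zeta^2+\xi\cdot P\xi$ obey
\begin{equation}
\label{eq:sigma}
\overline{\sigma\,\zeta^{L-2}}=\frac{L+1}{L-1}\,\overline{\zeta^L}.
\end{equation}

Let $\chi=h/m$ and $q_\mu=y_3\,\partial_\mu h/m$. Then
\begin{equation}
X_iX_i=m^2(1-2\chi\zeta),\qquad
F=\frac{m}{y_3}\begin{pmatrix}0&E\\-E^T&b\end{pmatrix},\qquad
E_{\mu i}=\delta_{\mu3}\,\omega_i+q_\mu\xi_i .
\end{equation}
The matrix $K=E^TE$ has
\begin{equation}
\begin{gathered}
\tr_6K=1+2q_3\zeta,\qquad \tr_6(KP)=q^2\,\xi\cdot P\xi,\\
\tr_6K^2=(1+2q_3\zeta)^2+2(q^2-q_3^2)\zeta^2 .
\end{gathered}
\end{equation}
Together with~\eqref{eq:P}, this gives
\begin{equation}
\frac{y_3^4}{m^4}\,Q=2\tr_6K^2+4\tr_6(KP)+\tr_6P^2-\Big(\tr_6K+\tfrac12\tr_6P\Big)^2=4\big(q^2\sigma-\vartheta\big).
\end{equation}
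To all orders in $h$, we therefore have
\begin{equation}
\label{eq:Gamma}
\Gamma\simeq-\frac{d}{4\pi^2}\int_{y_3>0}\frac{\diff^4y}{y_3^4}\;\overline{\left[\frac{q^2\sigma-\vartheta}{(1-2\chi\zeta)^2}\right]} .
\end{equation}

\subsection{Spacetime integral}
\label{sec:integral}

The explicit form of $h$ gives $2\chi=\frac k2\,\eps\,y_3/R^2$ and $q^2=(2\chi)^2y_3^2/R^2$. By~\eqref{eq:sigma}, the term of degree $L$ in the average in~\eqref{eq:Gamma} is
\begin{equation}
(L-1)(2\chi)^{L-2}q^2\,\overline{\sigma\zeta^{L-2}}-(L+1)(2\chi)^L\vartheta\,\overline{\zeta^L}
=(L+1)(2\chi)^L\,\overline{\zeta^L}\left(\frac{y_3^2}{R^2}-\vartheta\right).
\end{equation}
With $C_L=d\,(k/2)^L\,\overline{\zeta^L}$, equation~\eqref{eq:reduction} becomes
\begin{equation}
\label{eq:yintegral}
\langle\tr Z^L\rangle_{L\text{-loop}}\simeq\frac{L(L+1)}{4\pi^2}\,C_L\,\eps^L\int_{y_3>0}\!\diff^4y\left(\frac{y_3^{L-2}}{R^{2L+2}}-\vartheta\,\frac{y_3^{L-4}}{R^{2L}}\right).
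\end{equation}
Integrating $R^{-2a}$ over $y_0,y_1,y_2$ gives $\pi^{3/2}\,\Gamma(a-\frac32)\,\Gamma(a)^{-1}|y_3-x_3|^{3-2a}$. The remaining integrals are beta functions, and the duplication formula turns them into
\begin{equation}
\begin{aligned}
\int_{y_3>0}\!\diff^4y\,\frac{y_3^{L-2}}{R^{2L+2}}&=\frac{4^{1-L}\pi^2}{L(L-1)\,|x_3|^L},\\
\int_{y_3>0}\!\diff^4y\,\frac{y_3^{L-4}}{R^{2L}}&=\frac{4^{2-L}\pi^2}{(L-2)(L-3)\,|x_3|^L}.
\end{aligned}
\end{equation}
Both converge for $L\geq4$. The second integrand also bounds the coefficients of the $1/k$ corrections that we dropped in~\eqref{eq:F4}, so these remain subleading after the integration. Inserting the two integrals into~\eqref{eq:yintegral} yields~\eqref{eq:main}. Field theory and supergravity thus agree at $L$ loops for every even $L\geq4$, in both D3-D7 systems.

\subsection{The operator of length two}
\label{sec:Ltwo}

It was noticed in~\cite{KSY} that the supergravity integral diverges for $L=2$, and the field-theory meaning of this divergence was left open. It originates from $\eta\to0$, where the integrand is $\eta^{L-4}$ times a power series in $\eta$. With a cutoff $\delta$ on $\eta$, the coefficient of $\log(|x_3|/\delta)$ is therefore the residue of~\eqref{eq:sugra} at $L=2$. For $\pm x_3>0$, this residue is
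\begin{equation}
\label{eq:residue}
\mp\frac32\,\frac{C_2(\psi)}{x_3^2}\,\frac{\eps\,a_1a_2}{T^2-1}=\mp\frac32\,\vartheta\eps^2\,\frac{C_2}{x_3^2}+\mathcal O(\eps^3).
\end{equation}

In the field theory, the diagrams of Section~\ref{sec:det} are present for either sign of $x_3$. Near the defect, their integrand is the one in~\eqref{eq:yintegral}, whose singular part is
\begin{equation}
-\frac32\,\vartheta\eps^2C_2\int_\delta\frac{\diff y_3}{y_3^2\,|y_3-x_3|}
=-\frac32\,\vartheta\eps^2C_2\left(\frac{1}{\delta|x_3|}\pm\frac{1}{x_3^2}\log\frac{|x_3|}{\delta}+\dots\right).
\end{equation}
The coefficient of the logarithm agrees with~\eqref{eq:residue} on both sides of the defect. The divergence is thus a two-loop effect in the field theory. The off-diagonal fields induce a source for the length-two operator of the $U(N-d)$ block, and this source grows as $y_3^{-2}$ near the defect.

\section{Two-loop one-point functions on the side with vevs}
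\label{sec:right}

We now set $x_3=1$ and take $L\geq4$. We derive the dependence of the two-loop term on $L$ in Section~\ref{sec:clusters} and compare it with supergravity in Sections~\ref{sec:S4} and~\ref{sec:S2S2}.

\subsection{General form}
\label{sec:clusters}

By~(i), the $d$-face touches the operator in every two-loop diagram. By~(ii), the diagram is a trace of matrices. Each of them is either $\Zcl=\xi\cdot\tau$ or a cluster of $p$ consecutive quantum fields whose $p-1$ inner corners lie on $N$-faces. Let $\Sigma_p^{(\ell)}$ be the sum of all such clusters at order $\lambda^\ell$. It does not depend on $L$, and it vanishes unless $\ell\geq\max(1,p-1)$. The clusters $\Sigma_1^{(1)}$ and $\Sigma_2^{(1)}$ are the lollipop and the tadpole of~\cite{D5loop,GKVW1}.

The matrix $\Sigma_p^{(\ell)}$ is the contraction of $\xi^{\otimes p}$ with a tensor that is covariant under the unbroken R-symmetry. For $S^2\times S^2$, it is therefore a combination of products $\hat Y^0_{\ell_1}\otimes\hat Y^0_{\ell_2}$ of fuzzy spherical harmonics with $\ell_1+\ell_2\leq p$. Equivalently, it is a polynomial of degree at most $p$ in $\tau_3$ and $\tau_6$.

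For $S^4$, it is a combination of the $SO(4)$-invariant components of symmetric traceless $SO(5)$ tensors of rank at most $p$. Each such tensor occurs at most once among the $d\times d$ matrices~\cite{GKVW2}, so $\Sigma_p^{(\ell)}$ is a polynomial of degree at most $p$ in $\Zcl$. This polynomial has the parity of $p$. To see this, combine the rotation that reverses $\phi_1$ and $\phi_5$ with the symmetry that reverses $\phi_6$ and $x_0$.

In both cases, all these matrices commute. Counting the ways of placing one or two clusters on a ring of $L$ sites gives
\begin{equation}
\label{eq:twoloop}
\begin{split}
\langle\tr Z^L\rangle_{\text{2-loop}}={}&L\sum_{p=1}^3\tr\big[\Zcl^{L-p}\,\Sigma_p^{(2)}\big]
+\frac{L(L-1)}{2}\tr\big[\Zcl^{L-2}(\Sigma_1^{(1)})^2\big]\\
&+L(L-2)\tr\big[\Zcl^{L-3}\,\Sigma_1^{(1)}\Sigma_2^{(1)}\big]
+\frac{L(L-3)}{2}\tr\big[\Zcl^{L-4}(\Sigma_2^{(1)})^2\big].
\end{split}
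\end{equation}
This formula is exact in the fluxes. In dimensional reduction, the one-loop clusters are finite~\cite{GKVW1,GKVW2} and $\tr Z^L$ is not renormalized. Any poles in the $\Sigma_p^{(2)}$ therefore cancel in the sum, and we keep only their finite parts. We make no assumption on how the $\Sigma_p^{(2)}$ depend on $k$.

\subsection{The \texorpdfstring{$SO(5)$}{SO(5)}-symmetric defect}
\label{sec:S4}

The tadpole is $\frac\lambda2\,\xi\cdot(X^2+2iF)^{-1}\xi$ at coincident points, with $h=0$. The terms of order zero and one in $F$ vanish because $\xi$ is null and $F$ is antisymmetric. The second-order term gives
\begin{equation}
\Sigma_2^{(1)}\simeq\frac\lambda2\int\!\frac{\diff^4p}{(2\pi)^4}\frac{4m^2\sigma}{(p^2+m^2)^3}=\Big(\frac k2\Big)^2\,\frac{\eps}{4}\,\sigma .
\end{equation}
By~\eqref{eq:sigma}, it contributes $\eps L(L+1)/(4(L-1))$ to the one-loop ratio. Subtracting this from the field-theory result of~\cite{GKVW2}, quoted in~\eqref{eq:oneloop}, leaves $-\eps L/8$. Hence, $\Sigma_1^{(1)}\simeq-\frac\eps8\Zcl$.

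On $S^4$, we have $\sigma=\frac12(1+\zeta^2)$, and~\eqref{eq:CL} implies
\begin{equation}
\label{eq:S4moments}
\frac{\overline{\zeta^{L-2}}}{\overline{\zeta^L}}=\frac{L+3}{L-1},\qquad
\frac{\overline{\sigma^2\zeta^{L-4}}}{\overline{\zeta^L}}=\frac{L^2-3}{(L-1)(L-3)} .
\end{equation}
Let $r_L=\langle\tr Z^L\rangle_{\text{2-loop}}/(\eps^2\tr\Zcl^L)$. For $n\to\infty$, the three terms of~\eqref{eq:twoloop} with two clusters contribute
\begin{equation}
\frac{L(L-1)}{128}-\frac{L(L-2)(L+1)}{32(L-1)}+\frac{L(L^2-3)}{32(L-1)}=\frac{L(L+3)}{128}
\end{equation}
to $r_L$. The terms with one cluster sum exactly to $L\eps^2\big[\alpha\tr\Zcl^L+\beta\,(k/2)^2\tr\Zcl^{L-2}\big]$, where $\alpha$ and $\beta$ depend only on $n$.

Suppose that $r_L$ has a finite limit for two values of $L$; otherwise, agreement is possible for at most one value. The first ratio in~\eqref{eq:S4moments} is different for these two values, so $\alpha$ and $\beta$ have finite limits. Then, for all even $L\geq4$,
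\begin{equation}
\label{eq:rgauge}
\lim_{n\to\infty}r_L=L\left[\frac{L+3}{128}+\alpha+\beta\,\frac{L+3}{L-1}\right].
\end{equation}

On the supergravity side, $T=1+\eps/2$, and the ratio of~\eqref{eq:sugra} to the tree-level value is
\begin{equation}
\Big(1+\frac\eps4\Big)^{L/2}\left[1+\frac{\eps L}{2(L-1)}-\frac{\eps^2L(L+1)}{16(L-1)(L-2)}+\mathcal O(\eps^3)\right].
\end{equation}
The coefficient of $\eps^2$ is
\begin{equation}
\label{eq:rsugra}
r_L^{\mathrm{sugra}}=L\left[\frac{L+6}{128}-\frac{3}{16(L-1)(L-2)}\right].
\end{equation}
The difference of~\eqref{eq:rgauge} and~\eqref{eq:rsugra}, multiplied by $(L-1)(L-2)/L$, is a polynomial in $L$ of degree at most two. It equals $3/16$ at $L=2$, so it has at most two zeros. Field theory and supergravity can thus agree for at most two values of $L$.

The discrepancy can be displayed without unknown constants. If the limits exist, they obey
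\begin{equation}
\frac34\,r_4-\frac53\,r_6+\frac78\,r_8=
\begin{cases}1/16&\text{in the field theory,}\\ 1/32&\text{in supergravity.}\end{cases}
\end{equation}
No such obstruction arises for the D3-D5 system. There, $\Sigma_1^{(1)}=0$, $\sigma=1$ and $\overline{\zeta^L}=1/(L+1)$. The last term of~\eqref{eq:twoloop} then gives $L(L+1)/32$, which is the full $\eps^2$ coefficient of~\eqref{eq:sugra} for $a_1=\eps$ and $a_2=0$.

\subsection{The \texorpdfstring{$SO(3)\times SO(3)$}{SO(3)xSO(3)}-symmetric defect}
\label{sec:S2S2}

The pole at $L=2$ is again the obstruction, but the color traces now oscillate with $L$. Consider sequences that for all sufficiently large even $L$ take the form
\begin{equation}
\label{eq:class}
R_+(L)\,e^{iL\psi_0}+R_-(L)\,e^{-iL\psi_0}
\end{equation}
with rational functions $R_\pm$. The sequence determines $R_\pm$ uniquely. Otherwise, $e^{2iL\psi_0}$ would be a rational function of $L$, and the ratio $e^{4i\psi_0}$ of consecutive terms would have to equal one. This is impossible for $0<\psi_0<\pi/2$.

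Let $\mathcal V$ be the vector space of those sequences for which the function~\eqref{eq:class} has no pole at $L=2$. It is closed under multiplication by polynomials in $L$. We normalize the two-loop term as
\begin{equation}
A_k(L)=\frac{(-1)^{L/2}}{\eps^2\,d\,(k/2)^L}\,\langle\tr Z^L\rangle_{\text{2-loop}},
\end{equation}
and denote the corresponding coefficient in~\eqref{eq:sugra} by $A_{\mathrm{sugra}}(L)$.

\paragraph{Supergravity.}
By~\eqref{eq:CL}, the sequence $A_{\mathrm{sugra}}$ is of the form~\eqref{eq:class}. The first term in the bracket of~\eqref{eq:sugra} is regular at $L=2$ at every order in $\eps$. The second term contributes
\begin{equation}
-\frac{\vartheta\,L\,\sin[(L+2)\psi_0]}{2(L-1)(L-2)(L+2)\sin2\psi_0},
\end{equation}
whose residue at $L=2$ is $-\frac12\vartheta\cos2\psi_0$. Hence, $A_{\mathrm{sugra}}\notin\mathcal V$ for $k_1\neq k_2$.

\paragraph{Field theory.}
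Expanding the clusters in~\eqref{eq:twoloop} in monomials of $\tau_3$ and $\tau_6$ gives
\begin{equation}
\label{eq:finitesum}
A_k(L)=\sum_{j=1}^Jc_j(k)\,f_j(L;k).
\end{equation}
The number $J$ is fixed, the $c_j$ do not depend on $L$, and each $f_j$ is a polynomial in $L$ times a normalized trace of the type~\eqref{eq:EM}. We show in Appendix~\ref{app:finitek} that
\begin{equation}
\label{eq:fexp}
f_j(L;k)=\sum_{a\geq0}k^{-2a}f_{j,a}(L),\qquad f_{j,a}\in\mathcal V,
\end{equation}
where the sum terminates for each $L$.

Suppose now that $A_k(L)\to A_{\mathrm{sugra}}(L)$ for all even $L\geq L_0$. After eliminating redundant terms, we may assume that the $f_j$, as sequences on $L\geq L_0$, are linearly independent over the rational functions of $k$. We can then choose $L_1,\dots,L_J\geq L_0$ such that $\det f_j(L_i;k)$ is a non-zero polynomial in $1/k$. The $A_k(L_i)$ are bounded, so Cramer's rule gives $c_j(k)=\mathcal O(k^{2a_0})$ for some integer $a_0$.

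The terms with $a>a_0$ in~\eqref{eq:fexp} therefore drop out of~\eqref{eq:finitesum} in the limit, for each fixed $L$. It follows that $A_{\mathrm{sugra}}$ is a pointwise limit of sequences in the span of the finitely many $f_{j,a}$ with $a\leq a_0$. A finite-dimensional space of sequences is closed under pointwise limits, so $A_{\mathrm{sugra}}\in\mathcal V$. This is a contradiction. For every fixed $k_1/k_2\neq1$, the two-loop comparison thus fails for infinitely many even $L$.

\section{Outlook}
\label{sec:outlook}

We have found that field theory and supergravity agree at arbitrarily high loop order in the D3-D7 systems for the leading term on the side without vevs. On the other side, the agreement ends after one loop. The latter result does not contradict the duality, since the field-theory calculation expands in $\lambda$ before taking $k$ large, whereas supergravity requires large $\lambda$ from the start. The same order-of-limits explanation was proposed in~\cite{BDS} for the three-loop discrepancy in the spectral problem. We expect that the term of relative order $k^{-4}$ for $x_3>0$ is a non-trivial function of $\lambda$, and it would be interesting to determine it.

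We have not calculated the complete two-loop one-point function for $x_3>0$. For $S^4$, only the two constants in~\eqref{eq:rgauge} are missing, provided that they are finite. For $S^2\times S^2$ with $k_1=k_2$, the residue used in Section~\ref{sec:S2S2} vanishes and our argument is inconclusive.

For $x_3<0$, equation~\eqref{eq:sugra} also predicts the term at $L+1$ loops. Testing it requires the two-loop analogue of~\eqref{eq:F4}, that is, a non-abelian version of the $F^6$ term studied in~\cite{BPT}. Finally, the reduction~\eqref{eq:reduction} uses little about the vevs beyond their equations of motion. It should be useful for other domain walls as well.

\appendix

\section{Color traces}
\label{app:traces}

In this appendix, we derive the large-flux relations used in Section~\ref{sec:left} (Appendix~\ref{app:largek}) and the expansion~\eqref{eq:fexp} (Appendix~\ref{app:finitek}).

\subsection{Large flux}
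\label{app:largek}

In a large representation, the normalized trace of a polynomial in the generators tends to the average of that polynomial over the corresponding coadjoint orbit.

For $S^2\times S^2$, the vector $\omega$ is uniformly distributed on two spheres of radii $\sin\psi_0$ and $\cos\psi_0$. In each sector, $b_{ij}=-\epsilon_{ijl}\omega_l$. The matrix $P$ thus has the eigenvalues $\sin^2\psi_0$ and $\cos^2\psi_0$ on the two tangent planes and vanishes on their orthogonal complement.

For $S^4$, one has $G_{ij}\to\frac n2J_{ij}$, where $J$ is an orthogonal complex structure on $\mathbb R^6$. Then $\omega_i=J_{i6}$ is uniformly distributed on $S^4$, and $b_{ij}=J_{ij}/\sqrt2$ for $i,j\leq5$. From $J^2=-1$, we find $P_{ij}=\frac12(\delta_{ij}-\omega_i\omega_j)$ for $i,j\leq5$, while the other components vanish.

In both cases, \eqref{eq:P} follows. The tree-level coefficient is
\begin{equation}
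\label{eq:CL}
C_L=d\,\Big(\frac k2\Big)^L\,\overline{\zeta^L},\qquad
\overline{\zeta^L}=
\begin{cases}
\dfrac{2(-1)^{L/2}\sin[(L+2)\psi_0]}{(L+1)(L+2)\sin2\psi_0}&\text{for }S^2\times S^2,\\[3ex]
\dfrac{3}{(L+1)(L+3)}&\text{for }S^4.
\end{cases}
\end{equation}

The equations of motion imply $[\tau_j,[\tau_j,\Zcl]]=2\Zcl$ for $\Zcl=\xi\cdot\tau$. Multiplying by $\Zcl^{L-1}$ and taking the trace gives
\begin{equation}
2\tr\Zcl^L=-\tr\big([\tau_j,\Zcl^{L-1}]\,[\tau_j,\Zcl]\big).
\end{equation}
At large $k$, this becomes $2\,\overline{\zeta^L}=(L-1)\,\overline{\zeta^{L-2}\,\xi\cdot P\xi}$, which is equivalent to~\eqref{eq:sigma}.

\subsection{Finite flux}
\label{app:finitek}

For $S^2\times S^2$, the variable $\zeta=u+iv$ is uniformly distributed on the rectangle $|u|\leq\sin\psi_0$, $|v|\leq\cos\psi_0$. The joint eigenvalues of $\hat u=2\tau_3/k$ and $\hat v=2\tau_6/k$ are the centers of the squares of side $2/k$ that tile this rectangle. For any polynomial $M$ and $L\geq p$, the Euler-Maclaurin formula gives exactly
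\begin{equation}
\label{eq:EM}
\frac{(-1)^{L/2}}{d}\tr\big[(\hat u+i\hat v)^{L-p}M(\hat u,\hat v)\big]
=(-1)^{L/2}\;\overline{D_uD_v\big[\zeta^{L-p}M(u,v)\big]},
\end{equation}
where $D_u=(\partial_u/k)/\sinh(\partial_u/k)$, and similarly for $D_v$. For each $L$, the right-hand side is a polynomial in $k^{-2}$. The coefficient of each power is a finite sum of polynomials in $L$ multiplied by sequences
\begin{equation}
I(L)=(-1)^{L/2}\;\overline{\zeta^{L-l}\,u^av^b},
\end{equation}
with fixed non-negative integers $l,a,b$. To prove~\eqref{eq:fexp}, it remains to show that $I\in\mathcal V$.

Choose an integer $r\geq\max(l,a+b+2)$. For any polynomial $\Phi(\zeta)$, repeated integration by parts in $u$ and then in $v$ gives
\begin{equation}
\label{eq:corner}
\overline{\Phi^{(r)}(\zeta)\,u^av^b}=\mathcal B[\Phi],
\end{equation}
where $\mathcal B$ is a fixed linear combination of derivatives of $\Phi$ at the four corners of the rectangle. These corners are $\pm ie^{i\psi_0}$ and $\pm ie^{-i\psi_0}$. Hence, there are polynomials $p_\pm$ such that
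\begin{equation}
(-1)^{L/2}\,\mathcal B\big[\zeta^{L-l+r}\big]=p_+(L)\,e^{iL\psi_0}+p_-(L)\,e^{-iL\psi_0}
\end{equation}
for all even $L\geq2$. For even $L\geq\max(l,2)$, equation~\eqref{eq:corner} then yields
\begin{equation}
I(L)=\frac{p_+(L)\,e^{iL\psi_0}+p_-(L)\,e^{-iL\psi_0}}{(L-l+1)(L-l+2)\cdots(L-l+r)} .
\end{equation}
The denominator has at most a simple zero at $L=2$. If it vanishes there, then $\zeta^{2-l+r}$ has degree less than $r$, and the numerator vanishes at $L=2$ by~\eqref{eq:corner}. The function therefore has no pole at $L=2$, and $I\in\mathcal V$.

\end{document}
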